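\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\ot{\otimes}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\coker{\operatorname{coker}}
\def\ch{\operatorname{ch}}
\def\g{\mathfrak{g}}
\def\k{\Bbbk}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}

\begin{document}
\title{\bf Calabi-Yau algebras of dimension three and potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a finitely generated prime Calabi-Yau algebra of
dimension 3 is the Jacobian algebra of a polynomial potential modulo
an idempotent ideal. No grading, filtration or completeness is
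assumed. The condition is that some Calabi-Yau structure is exact and
is carried by a strictly self-dual bimodule resolution. The second
requirement does not follow from the first: we give an exact
Calabi-Yau algebra of dimension 3 which has no potential on any smooth
algebra. The criterion is applied to cocommutative Calabi-Yau Hopf
algebras of dimension 3 with a finite dimensional space of primitive
elements and a torsion-free group of group-like elements. Such a Hopf
algebra has a potential in the above sense if and only if it has a
nonzero primitive element or its group has nontrivial center. This
decides, up to the idempotent ideal, which closed orientable
aspherical 3-manifolds satisfy a conjecture of Ginzburg.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\k$ is an algebraically closed field of characteristic
zero. In the last section $\k=\CC$.

When Ginzburg introduced Calabi-Yau (CY) algebras in \cite{G}, he
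expected those of dimension 3 to be Jacobian algebras of potentials,
and he conjectured this for the fundamental group algebras of closed
orientable aspherical 3-manifolds. Bocklandt confirmed the expectation
for graded algebras \cite{Bo}, and Berger and Taillefer studied it for
PBW-deformations \cite{BT}. He, Van Oystaeyen and Zhang \cite{HVZ}
found a potential for every 3-dimensional CY Sridharan enveloping
algebra of a finite dimensional Lie algebra. They also classified the
cocommutative CY Hopf algebras of dimension 3 whose primitive elements
form a finite dimensional space and whose group is finite, and they
left infinite groups aside. The most general positive result is due to
Van den Bergh \cite{VdB}. He proved that a complete CY algebra comes
from a potential, by showing that its CY structure is {\it exact},
that is, lies in the image of the Connes operator. Davison \cite{D}
showed that exactness is necessary in general, and so disproved
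Ginzburg's conjecture for hyperbolic manifolds. As far as we know, two
questions have remained. Is exactness sufficient for algebras which
are neither graded nor complete? Which 3-manifold groups do have
potentials?

Let $A=F/I$, where $F$ is a smooth algebra, for instance a free
algebra. Let $J_W$ be the ideal generated by the cyclic derivatives of
an element $W\in F$. We call $W$ a {\it potential} for $A$ if $I=J_W$,
and a {\it local potential} for $A$ if
$$I=J_W+I^2.$$
The second condition says that $A$ is the quotient of $F/J_W$ by an
idempotent ideal. Equivalently, $A$ is the quotient of the $I$-adic
completion of $F$ by the closure of $J_W$. It implies that each
representation scheme of $A$ is open and closed in the critical locus
of $\operatorname{Tr}W$, because an idempotent ideal of a commutative
Noetherian ring is generated by an idempotent. In the connected graded
case the two notions agree.

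In Section \ref{sec1} we study {\it symmetric resolutions}. These are
resolutions of $A$ by finitely generated projective bimodules of the
form
$$0\longrightarrow P_0^\vee\overset{\partial^\vee}\longrightarrow
P_1^\vee\overset{h}\longrightarrow
P_1\overset{\partial}\longrightarrow P_0\longrightarrow
A\longrightarrow0,\qquad h^\vee=h.$$
Each of them defines a class in $HH_3(A)$. The link between self-dual
complexes and potentials is familiar for graded algebras
\cite{Bo,BSW}. In Section \ref{sec2} we use the description of cyclic
homology given by Quillen and by Cuntz and Quillen \cite{Q,CQ} to
integrate $h$ to a potential. This gives the following criterion. A
version for an arbitrary smooth algebra $F$ is Theorem \ref{thm1}.

\medskip
\noindent{\bf Theorem}. {\it Let $A$ be a finitely generated prime CY
algebra of dimension 3. Then $A$ has a local potential on a free
algebra if and only if it has a symmetric resolution by free bimodules
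whose class is exact.}
\medskip

In Section \ref{sec3} we construct such resolutions for the
fundamental groups of Seifert manifolds. In Section \ref{sec4} we
deduce the next result (Theorem \ref{thm2}), where $P(H)$ is the space
of primitive elements of $H$ and $G(H)$ is the group of group-like
elements.

\medskip
\noindent{\bf Theorem}. {\it Let $H$ be a cocommutative Hopf algebra
which is CY of dimension 3, with $\dim P(H)<\infty$ and $G(H)$
torsion-free. Then $H$ has a local potential if and only if
$P(H)\neq0$ or $G(H)$ has nontrivial center.}
\medskip

In particular, the fundamental group algebra of a closed orientable
aspherical 3-manifold has a local potential precisely when the group
has nontrivial center (Corollary \ref{cor1}).

For these Hopf algebras exactness is the only obstruction. In Section
\ref{sec5} we show that this is not so in general (Theorem
\ref{thm3}). Thus the implication from exactness to the existence of a
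potential fails outside the complete case.

\medskip
\noindent{\bf Theorem}. {\it There is a smooth affine complex
threefold whose coordinate ring is an exact CY algebra of dimension 3,
but has no local potential on any smooth algebra. In particular it is
not a Jacobian algebra.}
\medskip

Our negative results apply to potentials in the usual sense, but our
general existence results give only local potentials. We do not know
whether the idempotent ideal can always be removed. We remove it when
$P(H)\ne0$, and for the Seifert groups described in Proposition
\ref{prop3}(ii).

\section{Symmetric resolutions of Calabi-Yau algebras}\label{sec1}

Let $A$ be an algebra. We regard $A$-bimodules as left modules over
$A^e=A\ot A^{op}$. For bimodules $M$ and $N$, put
$$M\odot N=(M\ot_AN)/[A,M\ot_AN].$$
The derived functors of $\odot$ are $\Tor^{A^e}_*$, and there is a
{\it flip} $M\odot N\cong N\odot M$. If $P$ is a finitely generated
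projective bimodule, then $P^\vee=\Hom_{A^e}(P,A^e)$ is a bimodule
through the inner structure of $A^e$, and
$$M\odot P=\Hom_{A^e}(P^\vee,M).$$
When $M$ is also finitely generated projective, the flip sends a map
$f$ to its dual $f^\vee$. If $P$ is free with basis $\{e_i\}$, then an
element of $M\odot P$ has a unique expression $\sum m_i\odot e_i$, and
the image of the corresponding map is generated by the $m_i$.

Write $A^!=\RHom_{A^e}(A,A^e)$. The algebra $A$ is {\it CY of
dimension 3} if it is a perfect complex of bimodules and $A^![3]\cong
A$. In this case $HH_3(A)$ is the space of morphisms $A^![3]\to A$ in
the derived category, and it is free of rank one over the center of
$A$. Its generators correspond to the isomorphisms, and are called
{\it CY structures}. A class in $HH_3(A)$ is {\it exact} if it lies in
the image of the Connes operator $B:HC_2(A)\to HH_3(A)$, or
equivalently if its image in $HC_3(A)$ is zero. A CY algebra is {\it
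exact} if it has an exact CY structure.

By a {\it presentation} of $A$ we mean an exact sequence
$$E:\qquad P_1\overset{\partial}\longrightarrow P_0\longrightarrow
A\longrightarrow0$$
in which $P_0$ and $P_1$ are finitely generated projective bimodules.
Put $Z=\ker\partial$, and let $\chi(E)$ be the class of $[P_0]-[P_1]$
in $K_0(A^e)/\ZZ[A^e]$. A {\it Hessian} on $E$ is a flip invariant
element $h\in P_1\odot P_1$ which lies in the subspace $Z\odot P_1$.
In other words, it is a map $h:P_1^\vee\to P_1$ with $h^\vee=h$ and
$\partial h=0$. It gives a complex
$$K(h):\qquad 0\longrightarrow
P_0^\vee\overset{\partial^\vee}\longrightarrow
P_1^\vee\overset{h}\longrightarrow
P_1\overset{\partial}\longrightarrow P_0\longrightarrow0$$
in homological degrees $3,2,1,0$, with an augmentation
$\varepsilon:K(h)\to A$ and an evident isomorphism $K(h)^\vee[3]\cong
K(h)$. We call $h$ {\it surjective} if its image is $Z$. If
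$\varepsilon$ is a quasi-isomorphism, we call $K(h)$ a {\it symmetric
resolution}.

Extend $E$ to a projective resolution $P_\bullet$ of $A$. By symmetry
$(1\odot\partial)h=0$, so $h$ is a 1-cycle of the complex $Z\odot
P_\bullet$. The 1-boundaries of this complex form the image of $Z\odot
Z$. Hence $h$ has a class
$$[h]\in\Tor_1^{A^e}(Z,A)\cong HH_3(A).$$
If $f:E\to E'$ is a chain map of presentations over $A$, then
$f_*h=f_1hf_1^\vee$ is a Hessian on $E'$. Since dimension shifting is
natural, $[f_*h]=[h]$.

\begin{lem}\label{lem1}
Let $A$ be CY of dimension 3. Then $[h]$ corresponds to the morphism
$\pm\varepsilon\varepsilon^\vee:A^![3]\to A$. In particular, the class
of a symmetric resolution is a CY structure.
\end{lem}
\proof Write $K=K(h)$, and lift $\varepsilon$ to a chain map $f:K\to
P_\bullet$ which is the identity in degrees 0 and 1. The isomorphism
$K^\vee[3]\cong K$ is a 3-cycle of $K\odot K$ whose components are
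identity maps up to sign. Its image in $P_\bullet\odot P_\bullet$
represents $\varepsilon\varepsilon^\vee$, and the component of this
image in $P_2\odot P_1$ is $\pm f_2$. Dimension shifting is induced by
applying the chain map $P_\bullet\to Z[2]$ to the first factor. This
sends our cycle to $\pm h$. \qed

\begin{prop}\label{prop1}
Let $A$ be a prime CY algebra of dimension 3. A Hessian $h$ is
surjective if and only if $K(h)$ is a symmetric resolution.
\end{prop}
\proof Only one implication needs proof. Let $h$ be surjective and put
$K=K(h)$. Choose an isomorphism $\varphi:A\to A^![3]$. Then
$\varepsilon\varepsilon^\vee\varphi$ is multiplication by a central
element $c\in A$. We claim that $c$ is a unit.

The cone of $\varepsilon$ has homology only in degrees $\ge3$. So for
every bimodule $M$ the map
$$\Ext^1_{A^e}(A,M)\longrightarrow H^1\Hom_{A^e}(K,M)$$
is bijective, and the map $H_2(K\odot M)\to\Tor_2^{A^e}(A,M)$ is
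surjective. By duality, the second map is the map
$H^1\Hom_{A^e}(K,M)\to\Ext^1_{A^e}(A,M)$ induced by
$\varepsilon^\vee\varphi$. Thus $c$ acts surjectively on
$\Ext^1_{A^e}(A,M)$, and this group vanishes whenever $cM=0$.

Let $L$ be the kernel of the multiplication $A\ot A\to A$. The
sequence of bimodules
$$0\longrightarrow L/cL\longrightarrow (A/cA)\ot A\longrightarrow
A/cA\longrightarrow0$$
is exact. Since $\Ext^1_{A^e}(A,L/cL)=0$, the projection $L\to L/cL$
extends to $A\ot A$, and so the sequence splits. If $c=0$, then $A$ is
a projective bimodule, which is impossible in dimension 3. Hence
$c\ne0$, and $c$ is regular because $A$ is prime. Right multiplication
by $c$ is then injective on $(A/cA)\ot A$ and zero on its summand
$A/cA$. Therefore $A/cA=0$, as claimed.

It follows that $K\cong A\oplus X$ in the derived category, where $X$
is isomorphic both to the fiber of $\varepsilon$ and to the cone of
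$\varepsilon^\vee$. Hence $X\cong X^\vee[3]$. The perfect complex $X$
has no homology in degrees $\le1$, so it is represented by a bounded
complex of finitely generated projectives in degrees $\ge2$. Then
$X^\vee[3]$ is represented by such a complex in degrees $\le1$. There
is no nonzero chain map between the two, so $X=0$. \qed

\medskip
We shall need to move Hessians from one presentation to another. For a
free bimodule $Q$ of finite rank, let $E\oplus Q$ be the presentation
obtained by adding $Q$ to $P_1$, with $\partial Q=0$.

\begin{lem}\label{lem2}
Let $E$ and $E'$ be presentations of $A$ with $\chi(E)=\chi(E')$, and
let $h$ be a surjective Hessian on $E$. Then for some free bimodule
$L$ of finite rank, $E'\oplus L$ carries a surjective Hessian of class
$[h]$.
\end{lem}
\proof If $Q$ is free with basis $\{e_i\}$, then $h+\sum e_i\odot e_i$
is a surjective Hessian on $E\oplus Q$. Its class is $[h]$, since the
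added term is a boundary. So we may replace $E$ by $E\oplus Q$.

Choose a chain map $f:E\to E'$ over $A$. The bimodule $Z$ is finitely
generated, and by Schanuel's lemma so is $Z'=\ker\partial'$. After a
replacement as above, we may therefore assume that $f_1(Z)=Z'$. Let
$L$ be the kernel of $Z\to Z'$. The mapping cone of $f$ gives an exact
sequence
$$0\longrightarrow L\longrightarrow P_1\longrightarrow P_0\oplus
P_1'\longrightarrow P_0'\longrightarrow0.$$
Hence $L$ is a direct summand of $P_1$, and it is stably free because
$\chi(E)=\chi(E')$. Adding to $P_1$ a free summand on which $f_1$
vanishes, we may assume that $L$ is free.

Together with a retraction $P_1\to L$, the map $f$ gives a chain map
$g:E\to E''=E'\oplus L$ which maps $Z$ bijectively onto $Z'\oplus L$.
So $g$ is a homotopy equivalence of two-term complexes of projectives,
and $g_1^\vee$ induces a bijection
$\coker(\partial'')^\vee\to\coker\partial^\vee$. Since $h$ factors
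through $\coker\partial^\vee$, the Hessian $g_*h$ is surjective. \qed

\section{Potentials and exact Calabi-Yau structures}\label{sec2}

An algebra $F$ is called {\it smooth} if it is finitely generated and
its bimodule $\Omega^1F$ of noncommutative 1-forms is projective.
Examples are free algebras, path algebras of finite quivers, group
algebras of free groups of finite rank, and free products of these.
Let $\natural$ denote the projection onto $\Omega^1F/[F,\Omega^1F]$.
For $W\in F$, the element $\natural dW$ may be viewed as a bimodule
map $(\Omega^1F)^\vee\to F$. Its image is the {\it Jacobian ideal}
$J_W$. If $\Omega^1F$ is free with basis $\{\theta_i\}$ and $\natural
dW=\sum\natural(\rho_i\theta_i)$, then $J_W$ is generated by the
$\rho_i$. For a free algebra and the basis $\{dx_i\}$, these are the
cyclic derivatives of $W$.

Let $A=F/I$ with $F$ smooth, and put $\Omega=A\ot_F\Omega^1F\ot_FA$.
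Since $\Tor_1^F(A,A)=I/I^2$, there is an exact sequence
$$0\longrightarrow I/I^2\overset{d}\longrightarrow
\Omega\overset{\partial}\longrightarrow A\ot A\longrightarrow
A\longrightarrow0.$$
We obtain a presentation $E_F$ of $A$ with $Z=I/I^2$.

Suppose that $J_W\subseteq I$. Since $\Omega^1F$ is projective, this
means that $\natural dW=\sum\natural(r_i\,db_i)$ with $r_i\in I$ and
$b_i\in F$. The induced map $\Omega^\vee\to I/I^2$ is the element
$$h_W=\sum dr_i\odot db_i\in Z\odot\Omega .$$
It is flip invariant. Indeed, the degree two term of the Karoubi-de
Rham complex of $F$ is the quotient of $\Omega^1F\odot\Omega^1F$ by
the elements $\omega\odot\omega'+\omega'\odot\omega$, and $\sum
dr_i\odot db_i$ vanishes there because $d^2W=0$. Thus $h_W$ is a
Hessian on $E_F$, and $K(h_W)$ is the self-dual complex considered in
\cite{G}. The image of $h_W$ is $(J_W+I^2)/I^2$. So $W$ is a local
potential if and only if $h_W$ is surjective.

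\begin{lem}\label{lem3}
A class in $HH_3(A)$ is exact if and only if it equals $[h_W]$ for
some $W\in F$ with $J_W\subseteq I$.
\end{lem}
\proof We use the following theorem of Cuntz and Quillen
\cite[\S\S4--6]{CQ}; see also \cite{Q}. Let $X$ be the $\ZZ/2$-graded
complex $F\rightleftarrows\natural\Omega^1F$, with differentials
$x\mapsto\natural dx$ and $\natural(x\,dy)\mapsto[x,y]$. Since $F$ is
smooth, the tower of quotients of $X$ by its $I$-adic filtration is
homotopy equivalent to the Hodge tower of $A$. The two steps of the
filtration which concern us are
\begin{align*}
X^{(2)}&:\quad I^2+[I,F]\rightleftarrows\natural(I\,dF),\\
X^{(3)}&:\quad I^2\rightleftarrows\natural(I^2dF+I\,dI).
\end{align*}
The equivalence identifies $HC_2(A)$ with the even homology of
$X/X^{(2)}$, and $HH_3(A)$ with the odd homology of $X^{(2)}/X^{(3)}$.
Up to a nonzero scalar, it identifies $B$ with the connecting map. So
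the exact classes are those of the elements $\natural dW$ which lie in
$\natural(I\,dF)$.

The odd part of $X^{(2)}/X^{(3)}$ is the quotient of $Z\odot\Omega$ by
the image of $Z\odot Z$, and $\natural dW$ corresponds to $h_W$. The
resulting description of $HH_3(A)$ agrees with that of Section
\ref{sec1} up to a nonzero scalar. Indeed, both are natural in the
extension, so they may be compared on the universal extension of $A$.
There $\Omega$ is the degree one term of the normalized bar resolution
and $Z=\Omega^2A$, and both descriptions identify $Z\odot\Omega$ with
the space $\Omega^3A$ of normalized Hochschild 3-chains. \qed

\begin{prop}\label{prop2}
A Hessian $h$ on $E_F$ has the form $h_W$, for some $W\in F$ with
$J_W\subseteq I$, if and only if $[h]$ is exact.
\end{prop}
\proof The condition is necessary by Lemma \ref{lem3}. If it holds,
the same lemma gives $W_0$ with $J_{W_0}\subseteq I$ and
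$[h_{W_0}]=[h]$. Then $h-h_{W_0}$ lies in the image of $Z\odot Z$, so
$$h-h_{W_0}=\sum dr_i\odot ds_i\qquad\text{with }r_i,s_i\in I.$$
Put $W_1=\frac12\sum r_is_i$. Then $\natural
dW_1=\frac12\sum\natural(r_i\,ds_i+s_i\,dr_i)$. Hence
$J_{W_1}\subseteq I$, and $h_{W_1}$ is the average of $h-h_{W_0}$ and
its flip. As $h-h_{W_0}$ is flip invariant, we get $h=h_{W_0+W_1}$.
\qed

\medskip
For $m\ge0$ let $F_m$ be the free product $F*\k\langle
y_1,\dots,y_m\rangle$, mapped to $A$ by sending each $y_i$ to zero. It
is smooth, and $E_{F_m}=E_F\oplus(A^e)^m$.

\begin{thm}\label{thm1}
Let $A=F/I$ with $F$ smooth. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ has a local potential on $F_m$ for some $m$.
\item[(ii)] Some presentation $E$ of $A$ with $\chi(E)=\chi(E_F)$
carries a surjective Hessian whose class is exact.
\end{itemize}
If $A$ is a prime CY algebra of dimension 3, they are also equivalent
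to:
\begin{itemize}
\item[(iii)] $A$ has a symmetric resolution whose presentation $E$
satisfies $\chi(E)=\chi(E_F)$ and whose class is an exact CY
structure.
\end{itemize}
\end{thm}
\proof If $W$ is a local potential on $F_m$, then (ii) holds for
$E_{F_m}$ and $h_W$, by Lemma \ref{lem3}. Conversely, assume (ii). By
Lemma \ref{lem2}, some $E_{F_m}$ carries a surjective Hessian with
exact class. By Proposition \ref{prop2} this Hessian is $h_W$ for some
$W\in F_m$, and then $W$ is a local potential. The equivalence of (ii)
and (iii) follows from Proposition \ref{prop1} and Lemma \ref{lem1}.
\qed

\medskip
If $F$ is a free algebra, then $E_{F_m}$ consists of free bimodules
and $\chi(E_F)=0$. This gives the first theorem of the Introduction.

\section{Group algebras of Seifert manifolds}\label{sec3}

Let $(\alpha_j,\beta_j)$, $1\le j\le m$, be pairs of coprime integers
with $\alpha_j\ge1$. Let $G$ be the group with generators $z$, $a_i$,
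$b_i$ $(1\le i\le g)$ and $u_j$ $(1\le j\le m)$, and with relations
\begin{equation}\label{tag1}
z\ \text{is central},\qquad u_j^{\alpha_j}=z,\qquad
r:=\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}\prod_{j=1}^mu_j^{\beta_j}=1.
\end{equation}
This is the fundamental group of a closed orientable Seifert manifold
with orientable base. The case of the product of a surface and a
circle is treated in \cite{D}.

\begin{prop}\label{prop3}
Let $G$ be as in {\rm(\ref{tag1})}, and assume that $z$ has infinite
order.
\begin{itemize}
\item[(i)] $\k G$ has a local potential on a free algebra.
\item[(ii)] If $\beta_j\equiv\pm1\pmod{\alpha_j}$ for all $j$, then
$\k G$ has a potential on the group algebra of a free group.
\end{itemize}
\end{prop}
\proof The group does not change if we replace $\beta_j$ by
$\beta_j\pm\alpha_j$ and add a new pair $(1,\mp1)$. If $\beta_j$ is
even, then $\alpha_j$ is odd. So we may assume that all $\beta_j$ are
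odd, and in case (ii) that all $\beta_j=\pm1$.

Put $A=\k G$. Let $F$ be the group algebra of the free group on $t$,
$a_i$, $b_i$, $u_j$. Map it onto $A$ by sending $t$ to $z$, and let
$I$ be the kernel. For an element $x$ of the free group write
$\theta_x=x^{-1}dx$. The $\theta_x$ with $x$ a generator form a basis
of $\Omega^1F$. Let $U_j$ be the operator $\omega\mapsto
u_j^{-1}\omega u_j$ on bimodules, and put
$$c_j=u_j^{\beta_j},\qquad N_n(U)=\frac{U^n-1}{U-1}\in\k[U^{\pm1}].$$
By the Leibniz rule,
\begin{equation}\label{tag2}
\theta_{u_j^n}=N_n(U_j)\theta_{u_j}\qquad\text{for all }n\in\ZZ.
\end{equation}

{\it Step 1.} Consider the element
$$W=tr-t-\sum_j\frac{\beta_j}{\alpha_j}u_j^{\alpha_j}\in F.$$
Regard $r$ as a word in the letters $a_i$, $b_i$, $c_j$. An occurrence
$r=vxw$ of a letter $x$ contributes $\natural(wtvx\,\theta_x)$ to
$\natural d(tr)$, and an occurrence $r=vx^{-1}w$ contributes
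$-\natural(x^{-1}wtv\,\theta_x)$. By (\ref{tag2}) we also have
$\frac{\beta_j}{\alpha_j}\natural
d(u_j^{\alpha_j})=\natural(u_j^{\alpha_j}\theta_{c_j})$. Therefore
\begin{equation}\label{tag3}
\natural dW=\sum_{x\in\mathcal S}\natural(\rho_x\theta_x)
+\sum_j\natural(\rho_j\theta_{c_j}),
\qquad \mathcal S=\{t,a_1,b_1,\dots,a_g,b_g\}.
\end{equation}
Here $\rho_t=(r-1)t$, and the elements $\rho_x$ and
$\rho_j+u_j^{\alpha_j}$ are linear combinations of words in $t$,
$a_i$, $b_i$, $c_1,\dots,c_m$. Write $t^v=v^{-1}tv$. Modulo $r-1$ we
have
$$\rho_{a_i}\equiv t^{va_i}-t^{va_ib_i},\qquad
\rho_{b_i}\equiv t^{va_ib_i}-t^{va_ib_ia_i^{-1}},\qquad
\rho_j\equiv t^{v'c_j}-u_j^{\alpha_j},$$
where $v$ is the part of $r$ before the $i$th commutator and $v'$ is
the part before $c_j$.

We claim that the $\rho_x$ and $\rho_j$ generate $I$. They clearly lie
in $I$. Modulo these elements we have $r=1$, and $t^{va_i}$ commutes
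with $b_i$ and with $a_i$, so the same holds for $t^v$. By induction
on $i$, the element $t$ commutes with all $a_i$ and $b_i$. By
induction on $j$ we then get $t^{v'}=t$, and hence $t=u_j^{\alpha_j}$.
Thus all the relations (\ref{tag1}) hold, and the claim is proved.

If all $\beta_j=\pm1$, then the forms appearing in (\ref{tag3}) are a
basis of $\Omega^1F$. So $J_W=I$, which proves (ii). In general
$J_W\subseteq I$, and we have a Hessian
$$h_W=\sum_{x\in\mathcal S}d\rho_x\odot\theta_x
+\sum_jd\rho_j\odot N_{\beta_j}(U_j)\theta_{u_j}$$
on $E_F$. Its class is exact, but because of the factors $N_{\beta_j}$
it need not be surjective. We correct this by passing to a
subbimodule of $\Omega$.

{\it Step 2.} Since $\beta_j$ is odd, the roots of $N_{\beta_j}$ fall
into pairs $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\zeta^{-1}$. Choosing
one root from each pair, we obtain a polynomial $p_j$ and a unit
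$\nu_j$ of $\k[U^{\pm1}]$ such that
$$N_{\beta_j}(U)=\nu_j(U)\,p_j(U^{-1})\,p_j(U).$$
As $\alpha_j$ and $\beta_j$ are coprime, so are the polynomials
$N_{\alpha_j}$ and $p_j$.

Let $\Omega'\subseteq\Omega$ be the subbimodule generated by the
$\theta_x$ with $x\in\mathcal S$ and by the elements
$e_j=p_j(U_j)\theta_{u_j}$. In $A^e\cong\k[G\times G]$, the operator
$U_j$ is a group element of infinite order, so $p_j(U_j)$ is not a
zero divisor. Hence $\Omega'$ is free on these generators, and
$$\Omega/\Omega'\cong\bigoplus_jA^e/A^ep_j(U_j).$$
Each $\theta_{c_j}$ lies in $\Omega'$. So Step 1 and (\ref{tag2}) give
\begin{equation}\label{tag4}
d\rho_x\equiv0,\qquad d\rho_j\equiv-z\,N_{\alpha_j}(U_j)\theta_{u_j}
\pmod{\Omega'}.
\end{equation}
Because $N_{\alpha_j}$ and $p_j$ are coprime, it follows that
$Z+\Omega'=\Omega$. Thus
$$E':\qquad\Omega'\overset{\partial}\longrightarrow A\ot
A\longrightarrow A\longrightarrow0$$
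is a presentation by free bimodules, with kernel $Z'=Z\cap\Omega'$.

By Step 1, the bimodule $Z$ is generated by the $d\rho_x$ and
$d\rho_j$. By (\ref{tag4}), an element
$\sum\xi_xd\rho_x+\sum\xi_jd\rho_j$ with coefficients in $A^e$ lies in
$\Omega'$ if and only if $\xi_jN_{\alpha_j}(U_j)\in A^ep_j(U_j)$ for
all $j$. By a B\'ezout identity in $\k[U_j^{\pm1}]$, this holds if and
only if $\xi_j\in A^ep_j(U_j)$ for all $j$. Hence $Z'$ is generated by
the $d\rho_x$ and the $p_j(U_j)d\rho_j$.

{\it Step 3.} In $\Omega\odot\Omega$ we have $\omega\odot
U_j\omega'=U_j^{-1}\omega\odot\omega'$. Therefore $h_W$ is the image
of the element
$$h'=\sum_{x\in\mathcal S}d\rho_x\odot\theta_x
+\sum_j\nu_j(U_j^{-1})\,p_j(U_j)\,d\rho_j\odot e_j\in Z'\odot\Omega'.$$
The map $\Omega'\odot\Omega'\to\Omega\odot\Omega$ is injective, since
both bimodules are free. So $h'$ is flip invariant, and it is a
Hessian on $E'$. It is surjective by Step 2, and its class
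$[h']=[h_W]$ is exact. Since $\chi(E')=0$, statement (i) follows from
Theorem \ref{thm1}, applied to any finitely generated free algebra
mapping onto $A$. \qed

\section{Cocommutative CY Hopf algebras of dimension three}\label{sec4}

Let $H$ be a cocommutative Hopf algebra. By the Cartier-Kostant
theorem, $H=U(\g)\#\k G$ with $\g=P(H)$ and $G=G(H)$. The next lemma
adapts the computation of homological integrals in \cite{HVZ} to
infinite groups. Compare also \cite{LM}.

\begin{lem}\label{lem4}
Assume that $H$ is CY of dimension 3 and that $n=\dim\g<\infty$. Then:
\begin{itemize}
\item[(i)] $\k$ is a perfect $\k G$-module, and $H^i(G,\k G)$ is
one-dimensional for $i=3-n$ and zero otherwise;
\item[(ii)] $\operatorname{tr}(\operatorname{ad}x)=0$ for all
$x\in\g$, and $G$ acts on $H^{3-n}(G,\k G)$ by the character
$\det_\g$ or by its inverse.
\end{itemize}
\end{lem}
\proof Tensoring a finite projective bimodule resolution of $H$ with
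$\k$ shows that $\k$ is a perfect $H$-module, and that
$\RHom_H(\k,H)\cong\k[-3]$ with the trivial right action. So $\k
G\ot^L_H\k$ is a perfect complex over $\k G$. This complex is the
Chevalley-Eilenberg complex $\wedge^\bullet\g$, which has $\k$ as a
direct summand. Hence $\k$ is perfect over $\k G$.

The group $\Ext^q_{U(\g)}(\k,H)$ vanishes for $q\neq n$. For $q=n$ it
is $\wedge^n\g^*\ot\k G$, where $G$ acts diagonally on the left and by
multiplication on the right, and $x\in\g$ acts on the right by the
scalar $\operatorname{tr}(\operatorname{ad}x)$ (see \cite[Sections 1,
3 and 5]{HVZ}). The Hochschild-Serre spectral sequence gives
isomorphisms of right $H$-modules
$$\Ext_H^{i+n}(\k,H)\cong H^i(G,\wedge^n\g^*\ot\k G).$$
The coefficient module is free of rank one over $\k G$, and the
remaining assertions follow. \qed

\medskip
We use the following theorem of Bowditch \cite{Bow}. If a group
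$\Gamma$ is of type $FP_2$ over $\k$ and $H^2(\Gamma,\k\Gamma)$ is
one-dimensional, then $\Gamma$ acts properly and cocompactly by
isometries on the Euclidean or the hyperbolic plane. In that case
$H^2(\Gamma,\k\Gamma)$ is the compactly supported cohomology of the
plane in degree two, so $\Gamma$ acts on it by the orientation
character.

\begin{thm}\label{thm2}
Let $H$ be a cocommutative Hopf algebra which is CY of dimension 3.
Assume that $\dim P(H)<\infty$ and that $G=G(H)$ is torsion-free.
\begin{itemize}
\item[(i)] If $P(H)\neq0$, then $H$ has a potential on a smooth
algebra.
\item[(ii)] If $P(H)=0$ and $G$ has nontrivial center, then $H$ has a
local potential on a free algebra.
\item[(iii)] If $P(H)=0$ and $G$ has trivial center, then $H$ has no
local potential on any smooth algebra.
\end{itemize}
\end{thm}
\proof (i) By Lemma \ref{lem4}, $n=\dim\g\le3$.

If $n=3$, then $G$ is finite, hence trivial. Potentials for $U(\g)$
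are given in \cite[Section 5]{HVZ}.

If $n=2$, then $G$ has two ends, so it is infinite cyclic. By Lemma
\ref{lem4}(ii), $\g$ is abelian and a generator $t$ of $G$ acts on it
by some $\gamma\in SL(\g)$. Suppose that $\gamma$ is not scalar, and
choose $x$ such that $x$ and $txt^{-1}$ form a basis of $\g$. On
$\k\langle x,t^{\pm1}\rangle$ take
$$W=xtxt^{-1}-\tfrac12\operatorname{tr}(\gamma)x^2 .$$
Its Jacobian relations are
$txt^{-1}+t^{-1}xt=\operatorname{tr}(\gamma)x$ and $[x,txt^{-1}]=0$,
and these define $H$. If $\gamma=1$ and $x,y$ is a basis of $\g$, take
$W=t(xy-yx)$ on $\k\langle x,y,t^{\pm1}\rangle$. If $\gamma=-1$, then
$H$ is generated by the pairwise anticommuting elements $x$, $y'=yt$
and $t^{\pm1}$, and we take $W=t(xy'+y'x)$.

If $n=1$, then by Bowditch's theorem $G$ is the fundamental group of a
closed surface. By Lemma \ref{lem4}(ii) it acts on $\g=\k x$ through
the orientation character. Let $r$ be the standard relator, either
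$\prod a_ib_ia_i^{-1}b_i^{-1}$ or $\prod a_i^2$. Take $W=x(r-1)$ on
the free product of $\k[x]$ with the group algebra of the free group
on the standard generators. The calculation in Step 1 of Proposition
\ref{prop3} applies with $x$ in place of $t$. In the orientable case
the Jacobian relations say that $r=1$ and that $x$ is central. In the
other case they are $r=1$ and $x^{va_i}+x^{va_i^2}=0$, where
$v=a_1^2\cdots a_{i-1}^2$. By induction on $i$, the latter say that
$x$ anticommutes with every $a_i$. In both cases they define $H$.

(ii) Let $z\ne1$ be central in $G$, and put $\Gamma=G/\langle
z\rangle$. As a quotient of $G$ by a finitely generated subgroup,
$\Gamma$ is of type $FP_2$ over $\k$. By the Hochschild-Serre spectral
sequence, $H^2(\Gamma,\k\Gamma)\cong H^3(G,\k G)$, which is the
trivial module $\k$. So $\Gamma$ acts properly and cocompactly on the
Euclidean or the hyperbolic plane, preserving the orientation.

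The kernel of the resulting action of $G$ is torsion-free and contains
$\langle z\rangle$ with finite index, so it is infinite cyclic. It is
central, since it is normal and contains $z$. We may therefore assume
that $z$ generates it. Then $\Gamma$ has the standard presentation
$$\Gamma=\Big\langle a_i,b_i,c_j\ \Big|\ c_j^{\alpha_j}=1,\
\prod a_ib_ia_i^{-1}b_i^{-1}\prod c_j=1\Big\rangle .$$
Lift the generators to $G$. Then $c_j^{\alpha_j}=z^{\beta_j}$ for some
$\beta_j$, and the long relator becomes a power of $z$. We absorb this
power in a further generator $c_j$ with $\alpha_j=1$. Since $\langle
c_j,z\rangle$ is torsion-free, $\alpha_j$ and $\beta_j$ are coprime,
and this subgroup has a generator $u_j$ with $z=u_j^{\alpha_j}$ and
$c_j=u_j^{\beta_j}$. Thus $G$ has a presentation (\ref{tag1}), and
Proposition \ref{prop3} applies.

(iii) The obstruction here is the one found by Davison \cite{D}.
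Suppose that $H=\k G$ has a local potential. Since $G$ is
torsion-free, $\k G$ is prime, and the subgroup $\Delta$ of elements
with finitely many conjugates is torsion-free abelian \cite[Chapter
4]{P}. By Theorem \ref{thm1}, $\k G$ has an exact CY structure $\eta$.

By Lemma \ref{lem4}, a generator of $H_3(G,\k)$ gives an isomorphism
$\RHom_{\k G}(\k,\k G)[3]\to\k$. Inducing it to bimodules, we obtain a
CY structure $\eta_0$ which spans the summand $H_3(G,\k)$ of $HH_3(\k
G)$ attached to the conjugacy class of $1$. So $\eta=c\eta_0$ for some
central unit $c$. Both $c$ and $c^{-1}$ lie in $\k\Delta$, whose units
are scalar multiples of group elements. As $G$ has trivial center, $c$
is a scalar, and so $\eta_0$ is exact. But the summand $H_3(G,\k)$
maps injectively to $HC_3(\k G)$ by \cite{Bu}. This is a
contradiction. \qed

\medskip
If $M$ is a closed orientable aspherical 3-manifold, then $\pi_1(M)$
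is torsion-free and $\k\pi_1(M)$ is CY of dimension 3 \cite[Section
6]{G}. So Theorem \ref{thm2} has the following consequence.

\begin{cor}\label{cor1}
Let $M$ be a closed orientable aspherical 3-manifold. Then
$\k\pi_1(M)$ has a local potential if and only if $\pi_1(M)$ has
nontrivial center. In that case there is a single noncommutative
polynomial $W$ such that, for every $n$, the scheme of $n$-dimensional
representations of $\pi_1(M)$ is open and closed in the critical locus
of $\operatorname{Tr}W$ on a space of tuples of $n\times n$ matrices.
\end{cor}

\section{An exact Calabi-Yau algebra without potentials}\label{sec5}

A symmetric resolution gives the identity
\begin{equation}\label{tag5}
[A]=y-y^\vee\quad\text{in }K_0(A^e),\qquad\text{where }y=[P_0]-[P_1].
\end{equation}
Conditions of this kind are standard obstructions in the algebraic
theory of surgery \cite{R}. For the coordinate ring of a threefold,
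(\ref{tag5}) forces the intersection form on 3-cycles to be the
skew-symmetrization of an integral form of algebraic origin. We use
Hodge theory to show that this may be impossible.

Let $\tau$ be a transcendental number in the upper half plane, and let
$C=\CC/(\ZZ+\ZZ\tau)$. Let $C^\circ$ be the affine curve obtained by
removing the four 2-torsion points from $C$. Put $X=(C^\circ)^3$.

\begin{thm}\label{thm3}
The algebra $A=\mathcal O(X)$ is an exact CY algebra of dimension 3
which has no symmetric resolution. Consequently it has no local
potential on any smooth algebra.
\end{thm}
\proof The Weierstrass function $\wp$ is regular on $C^\circ$, and its
differential has no zero there. Let $x_1,x_2,x_3$ be its pullbacks to
$X$. Then $\omega=dx_1\wedge dx_2\wedge dx_3$ is a nowhere vanishing
3-form, so $A$ is CY of dimension 3. Under the
Hochschild-Kostant-Rosenberg isomorphism, $\omega$ generates
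$HH_3(A)$, and the Connes operator becomes the de Rham differential.
Since $\omega=d(x_1\,dx_2\wedge dx_3)$, it is an exact CY structure.

Suppose that $A$ has a symmetric resolution, so that (\ref{tag5})
holds in $K_0(X\times X)$. Let $\sigma$ interchange the two factors.
Then $y^\vee$ is the pullback under $\sigma$ of the ordinary dual of
$y$. Taking the third Chern character, we find that the class of the
diagonal in $H^6(X\times X,\mathbb Q)$ equals
\begin{equation}\label{tag6}
\ch_3(y)+\sigma^*\ch_3(y).
\end{equation}

Put $Y=C^3$, and extend $y$ to a class $\bar y\in K_0(Y\times Y)$. Let
$T=H_1(C,\ZZ)^{\ot3}$, a K\"unneth summand of $H_3(Y,\ZZ)$. The
intersection form $Q$ on $T$ is skew-symmetric and unimodular. Define
a bilinear form on $T$ by
$$L(a,b)=\langle\ch_3(\bar y),a\times b\rangle.$$
The lattice $T$ is spanned by products of three loops, and the loops
may be chosen in $C^\circ$. For two such products, $L(a,b)$ is the
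integral of the Chern character of a virtual vector bundle over a
6-dimensional torus, and so it is an integer. Hence $L$ is integral.
The same cycles $a\times b$ lie in $X\times X$, and $\sigma_*(a\times
b)=-b\times a$. Evaluating (\ref{tag6}) on them gives
\begin{equation}\label{tag7}
L(a,b)-L(b,a)=\pm Q(a,b)\qquad\text{for all }a,b\in T,
\end{equation}
with a fixed sign.

The dual lattice $V=H^1(C,\ZZ)^{\ot3}$ is a Hodge structure of weight
3. As elements of $V\ot V$, both $L$ and $Q$ are K\"unneth components
of algebraic classes, so they have type $(3,3)$. Since $Q$ is
unimodular, $L=(\phi\ot1)Q$ for an endomorphism $\phi$ of the integral
Hodge structure $V$. As $Q$ is skew-symmetric, (\ref{tag7}) becomes
\begin{equation}\label{tag8}
(\phi\ot1+1\ot\phi)Q=\pm Q.
\end{equation}

The space $V^{3,0}$ is a line. It is spanned by a vector $\xi$ whose
coordinates in the standard integral basis are powers of $\tau$, one
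of them being $1$. Write $\phi(\xi)=\lambda\xi$. Looking at that
coordinate, we see that $\lambda\in\ZZ[\tau]$. On the other hand,
$\lambda$ is an eigenvalue of an integer matrix, so it is algebraic.
Since $\tau$ is transcendental, $\lambda\in\ZZ$.

The component of $Q$ in $V^{3,0}\ot V^{0,3}$ is a nonzero multiple of
$\xi\ot\bar\xi$. On this component (\ref{tag8}) reads
$\lambda+\bar\lambda=\pm1$, that is, $2\lambda=\pm1$. This is
impossible, so $A$ has no symmetric resolution. Since $A$ is a domain,
the last assertion follows from Theorem \ref{thm1}. \qed

\begin{rem}{\rm Ginzburg \cite{G} also allows a closed 1-form in place
of $\natural dW$. Our proof that $h_W$ is flip invariant uses only
closedness. So by Proposition \ref{prop1}, the algebra in Theorem
\ref{thm3} is not defined by a closed 1-form on a smooth algebra
either.}
\end{rem}

\end{document}
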